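\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Ho}{\mathcal{C}}
\newcommand{\del}{\partial}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Inverse mean curvature flow in the ball]{A short proof of convergence for the inverse mean curvature flow perpendicular to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lambert and Scheuer that the inverse mean curvature flow takes a strictly convex disk, which meets the unit sphere orthogonally from the inside, to a flat disk in finite time, with convergence in $C^{1,\beta}$ for all $\beta<1$. The proof rests on one inequality for the support function and one lower barrier for the second fundamental form.
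\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq 2$ and let $\Di$ be the closed $n$-dimensional unit disk. We study families of embeddings
\begin{equation}
X\colon[0,T^*)\times\Di\to\R^{n+1},\qquad M_t=X(t,\Di),
\end{equation}
with unit normal $N$, mean curvature $H$ and outward unit conormal $\mu$, which solve
\begin{subequations}\label{Flow}
\begin{align}
&\dot X=\frac1H N&&\text{in }\Di,\label{Floweq}\\
&|X|=1,\quad\inpr{X}{N}=0,\quad\inpr{X}{\mu}\geq0&&\text{on }\del\Di.\label{BC}
\end{align}
\end{subequations}
Condition \eqref{BC} says that $M_t$ meets $\Sp^n$ perpendicularly from the inside. Our purpose is to give a simpler proof of the following theorem of Lambert and Scheuer \cite{LS}.

\begin{thm}\label{Main}
Let $X_0\colon\Di\to\R^{n+1}$ be a smooth, strictly convex embedding satisfying \eqref{BC}. Then there are $T^*<\infty$, $\alpha>0$ and a unique solution
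\begin{equation}\label{Class}
X\in C^{1+\frac\alpha2,2+\alpha}([0,T^*)\times\Di)\cap C^\infty((0,T^*)\times\Di)
\end{equation}
of \eqref{Flow} with $X(0,\cdot)=X_0$, such that the $M_t$ are strictly convex and converge to a flat unit disk $D=\{x\in e_0^\perp\colon|x|\leq1\}$, $e_0\in\Sp^n$, as $t\to T^*$. More precisely, for $t$ close to $T^*$,
\begin{equation}\label{Graph}
M_t=\left\{\frac{x+u(t,x)e_0}{\sqrt{1+u(t,x)^2}}\colon x\in D\right\},
\end{equation}
where $u(t,\cdot)$ is bounded in $C^2(D)$ and tends to $0$ in $C^{1,\beta}(D)$ for every $\beta<1$. In particular the height of $M_t$ over $D$ tends to $0$.
\end{thm}

\begin{rem}
In \cite{LS} the $C^{1,\beta}$-convergence is expressed in Moebius coordinates. These differ from the coordinates in \eqref{Graph} by a fixed diffeomorphism near $D$, so the two formulations are equivalent. The restriction $n\geq2$ is implicit in \cite{LS}, where $\del M_t$ is treated as a convex hypersurface of $\Sp^n$. Curves are discussed in Remark~\ref{Curves}.
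\end{rem}

For closed starshaped hypersurfaces the flow was analysed by Gerhardt \cite{Ge90} and Urbas \cite{Ur}. Free boundaries were treated by Stahl \cite{St1,St2} for the mean curvature flow and by Marquardt \cite{Ma12,Ma13} for the inverse mean curvature flow. Theorem~\ref{Main} has been applied to geometric inequalities \cite{LS2}, and Pan and Yang \cite{PY} extended it to capillary boundaries and other speeds, using height estimates of the same kind as in \cite{LS}.

The proof in \cite{LS} follows the boundary $\del M_t$ in the sphere. By the rigidity theorem of Makowski and Scheuer \cite{MS}, its limit is an equator or lies in an open hemisphere. In the second case the theorem of do Carmo and Warner \cite{dCW}, polar duality and a supporting cone give a height estimate. Two maximum principle arguments then bound $1/H$ and $\sum_i1/\kappa_i$, and fully nonlinear regularity theory extends the flow.

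We keep the plan of extending the flow until it is flat, but we follow the point of $M_t$ nearest to the origin. Call it $\delta(t)e(t)$, where $|e(t)|=1$, and let $\Lambda=\max H(0,\cdot)$. An ordinary differential inequality along the geodesics of the Gauss map gives
\begin{equation}\label{Intro1}
\inpr{X}{e}\geq\delta,\qquad|N+e|^2\leq2\Lambda\delta.
\end{equation}
This replaces both the height estimates and the rigidity theorem. A single barrier then shows that the principal curvatures have a positive lower bound as long as $\delta$ does. This replaces both maximum principle arguments. Hence the flow exists until $\delta\to0$, and then \eqref{Intro1} says that it is flat. Apart from standard Riemannian geometry, we only quote short-time existence and linear parabolic estimates.

Several ingredients are borrowed. Section~\ref{Eveq} is known from \cite{St2,Ma12,LS}, and we include the short proofs. Lemma~\ref{Rolling} is a free boundary version of Hadamard's convexity theorem and Blaschke's rolling theorem \cite{Bl}; global convexity was proved by Ghomi and Xiong \cite{GX} even for nonnegative curvature. In Proposition~\ref{Barrier} we prescribe the first derivatives of a null vector field, which is Andrews' refinement \cite{An} of the tensor maximum principle; see \cite{HWYZ} for a version with boundary, and \cite{CD} for an analysis of the least principal curvature under this flow. Weighting a curvature quantity by means of a convex function of $X$ is an idea from \cite{LS}, and an exponential weight is used in \cite{LWZ}. Reaching the Schauder theory through a H\"older estimate for the speed is also a known device, compare \cite{Ma13}.

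The paper is ordered as follows. Sections~\ref{Notation} and~\ref{Eveq} contain the notation and the basic identities. In Section~\ref{Heightest} we prove \eqref{Intro1} and show that $\delta(t)$ and $e(t)$ converge. In Section~\ref{Scalar} we write the flow as a graph, and in Section~\ref{CurvEst} we construct the barrier. Section~\ref{Flatdisk} completes the proof.

\section{Setting and notation}\label{Notation}
We write $g$ for the induced metric, $\nabla$ and $\Delta$ for its connection and Laplacian, and $A=(h_{ij})$ for the second fundamental form, with eigenvalues $\kappa_i$. Indices denote covariant derivatives, and indices after a comma denote partial derivatives. Our sign convention is
\begin{equation}
X_{ij}=-h_{ij}N,\qquad N_i=h_i^kX_k.
\end{equation}
Strict convexity means $h>0$, and this fixes $N$. We identify tangent vectors with their images in $\R^{n+1}$, so that \eqref{BC} is equivalent to
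\begin{equation}\label{mu}
\mu=X\quad\text{on }\del\Di.
\end{equation}

\begin{rem}\label{Shorttime}
We use the short-time existence theorem \cite[Thm.~2.12]{Ma12}: for every smooth embedding with $H>0$ satisfying \eqref{BC}, the problem \eqref{Flow} has a unique solution of class \eqref{Class} on some time interval $[0,\epsilon)$. Applied at each time, it also gives uniqueness on longer intervals.
\end{rem}

From now on $[0,T^*)$ is the largest interval on which the solution starting from $X_0$ exists, as a family of immersions, \emph{and is strictly convex}. Then $T^*>0$. We put
\begin{equation}
\Lambda=\max_\Di H(0,\cdot),\qquad\kappa_0=\min_\Di\min_i\kappa_i(0,\cdot),\qquad L=\del_t-\frac1{H^2}\Delta.
\end{equation}

\section{Evolution equations and boundary derivatives}\label{Eveq}

\begin{lemma}\label{Ev}
Along the flow we have $\dot g=2h/H$, $\dot N=\nabla H/H^2$,
\begin{equation}\label{Evh}
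Lh_{ij}=\frac{\|A\|^2}{H^2}h_{ij}-\frac2{H^3}H_iH_j,\qquad LH=-\frac{\|A\|^2}{H}-\frac2{H^3}|\nabla H|^2,
\end{equation}
and, for every $p\in\R^{n+1}$,
\begin{equation}\label{Evdist}
L\left(\tfrac12|X-p|^2\right)=\frac2H\inpr{X-p}{N}-\frac n{H^2}\leq\frac1n|X-p|^2.
\end{equation}
\end{lemma}

\begin{proof}
The formulae for $\dot g$ and $\dot N$ and $\dot h_{ij}=-(1/H)_{ij}+h_{ik}h^k_j/H$ are the usual variation formulae, cf.~\cite[Sec.~2.3]{Ge06}. Simons' identity $H_{ij}=\Delta h_{ij}+\|A\|^2h_{ij}-Hh_{ik}h^k_j$ gives the first equation in \eqref{Evh}, and a trace gives the second. For \eqref{Evdist} use $\Delta X=-HN$ and complete the square in $1/H$.
\end{proof}

\begin{lemma}\label{Bound}
Let $t>0$ and let $\eta$ be a unit vector tangent to $\del\Di$. On $\del\Di$ we have $\nabla_\mu H=-H$, $h(\eta,\mu)=0$ and
\begin{equation}\label{Boundh}
(\nabla_\mu h)(\eta,\eta)=h(\mu,\mu)-h(\eta,\eta),\qquad(\nabla_\mu h)(\mu,\mu)=-nh(\mu,\mu).
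\end{equation}
\end{lemma}

\begin{proof}
The first two identities are the derivatives of $\inpr XN=0$ with respect to $t$ and $\eta$. Extend $\eta$ to a unit field tangent to $\del\Di$. By \eqref{mu} we have $\nabla_\eta\mu=\eta$ and hence $\inpr{\nabla_\eta\eta}{\mu}=-1$. Differentiating $h(\eta,\mu)=0$ along $\eta$ and using the Codazzi equation gives the first identity in \eqref{Boundh}. Subtracting its trace from $\nabla_\mu H=-H$ gives the second.
\end{proof}

\begin{cor}\label{Habove}
On $[0,T^*)\times\Di$ we have $0<\kappa_i\leq H\leq\Lambda$.
\end{cor}

\begin{proof}
Since $LH<0$ and $\nabla_\mu H<0$, the maximum of $H$ over $[0,\tau]\times\Di$ is attained at $t=0$ for each $\tau<T^*$.
\end{proof}

\section{Height and normal estimates}\label{Heightest}
The first two statements concern a single hypersurface.

\begin{lemma}\label{Rolling}
Let $X\colon\Di\to\R^{n+1}$ be a smooth immersion satisfying \eqref{BC} and $0<\kappa_i\leq\Lambda$. Then $X$ is an embedding, the support function $s=\inpr XN$ is nonpositive, and
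\begin{equation}\label{Roll}
\inpr{X(z)-X(y)}{N(z)}\geq\frac1{2\Lambda}|N(z)-N(y)|^2\qquad\forall y,z\in\Di.
\end{equation}
\end{lemma}

\begin{proof}
Equip $\Di$ with the metric $\hat g_{ij}=h_{ik}h^k_j$. Then $N\colon\Di\to\Sp^n$ is a local isometry, so $\hat g$ has curvature $1$ and $N''=-N$ along every unit speed $\hat g$-geodesic $\gamma$. For $p\in\R^{n+1}$ the function $\sigma=\inpr{X-p}{N}$ therefore satisfies along $\gamma$
\begin{equation}\label{ODE}
\sigma'=\inpr{X-p}{N'},\qquad\sigma''+\sigma=h(\gamma',\gamma')\geq\frac1\Lambda.
\end{equation}
If $\sigma'(0)=0$ and $0\leq\ell\leq\pi$, we multiply by $\sin(\ell-\theta)$ and integrate over $\theta\in[0,\ell]$ to get
\begin{equation}\label{Sturm}
\sigma(\ell)\geq\sigma(0)\cos\ell+\frac{1-\cos\ell}\Lambda.
\end{equation}

On $\del\Di$ we have $s=0$ and $\nabla_\mu s=h(\mu,\mu)>0$, and by \eqref{ODE} the $\hat g$-Hessian of $s$ equals $h>0$ there. So $\del\Di$ is strictly convex with respect to $\hat g$. In a compact connected manifold with convex boundary, any two interior points are joined by a minimizing geodesic in the interior, see e.g.\ \cite{BCGS}. Furthermore
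\begin{equation}\label{Myers}
\operatorname{dist}_{\hat g}(y,z)\leq\pi,\qquad\operatorname{dist}_{\hat g}(y,\del\Di)\leq\frac\pi2\qquad\forall y,z\in\Di.
\end{equation}
This is Myers' argument: along a minimizing geodesic of length $\ell$, apply the second variation formula to $\sin(\pi\theta/\ell)E$ and to $\sin(\pi\theta/2\ell)E$, respectively, where $E$ is a parallel unit normal field. In the second case the boundary term is negative by convexity.

Now take $p=X(y)$ and a minimizing geodesic from $y$ to $z$, both interior points. Then $\sigma(0)=\sigma'(0)=0$, and \eqref{Sturm} gives
\begin{equation}
\inpr{X(z)-X(y)}{N(z)}\geq\frac{1-\cos\ell}{\Lambda},\qquad\cos\ell=\inpr{N(y)}{N(z)},
\end{equation}
where $\ell=\operatorname{dist}_{\hat g}(y,z)$. By continuity this holds for all $y,z\in\Di$. It proves \eqref{Roll} and the injectivity of $X$.

Finally suppose that $s$ has a positive maximum, necessarily at an interior point $y$. Take $p=0$ and a shortest geodesic from $y$ to $\del\Di$. As $0<\ell\leq\pi/2$, \eqref{Sturm} shows that $s>0$ at its endpoint, a contradiction.
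\end{proof}

\begin{cor}\label{Nearest}
In the situation of Lemma~\ref{Rolling} we have $|X|<1$ in the interior of $\Di$. There are $\delta\in(0,1)$ and $e\in\Sp^n$ with $\delta e\in X(\Di)$, such that on $\Di$
\begin{gather}
\inpr Xe\geq\delta,\label{Height}\\
|N+e|^2\leq2\Lambda(s+\delta)\leq2\Lambda\delta,\label{Normal}\\
\big\langle\inpr XeX-e,N\big\rangle\geq\frac{1-\delta}{1+\Lambda}.\label{Transversal}
\end{gather}
\end{cor}

\begin{proof}
The first claim follows from $\frac12\Delta|X|^2=n-Hs>0$. Since $\nabla_\mu s>0$, the function $s$ has a negative minimum $-\delta$ at an interior point $y$. There $0=s_i=h_i^k\inpr X{X_k}$, so $X(y)=\delta e$ with $e=-N(y)$. Now \eqref{Height} is a consequence of \eqref{Roll} with $y$ and $z$ interchanged. Writing $\varphi=-\inpr Ne$, \eqref{Roll} itself reads
\begin{equation}
\frac{|N+e|^2}{2\Lambda}=\frac{1-\varphi}\Lambda\leq s+\delta\varphi.
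\end{equation}
As $\varphi\leq1$ and $s\leq0$, this gives \eqref{Normal}, $\varphi\geq1/(1+\Lambda\delta)$ and $s\geq-\delta\varphi$. Hence the left hand side of \eqref{Transversal} is $\inpr Xes+\varphi\geq s+\varphi\geq(1-\delta)\varphi$, and \eqref{Transversal} follows.
\end{proof}

By Corollary~\ref{Habove} this applies to every $M_t$, and we write $\delta(t)$ and $e(t)$ for the resulting quantities. By \eqref{Height}, $\delta(t)e(t)$ is the point of $M_t$ nearest to the origin.

\begin{lemma}\label{Monotone}
For $0\leq t\leq\tau<T^*$ we have
\begin{equation}\label{Mono}
\inpr{X(t,\cdot)}{e(\tau)}\geq\delta(\tau)+\frac{\tau-t}\Lambda,\qquad|e(t)-e(\tau)|^2\leq2\Lambda\big(\delta(t)-\delta(\tau)\big).
\end{equation}
In particular $T^*\leq\Lambda$, and as $t\to T^*$, $\delta(t)$ decreases to some $\delta^*\geq0$ and $e(t)$ converges to some $e_0\in\Sp^n$.
\end{lemma}

\begin{proof}
Let $w=\inpr X{e(\tau)}$ and $m(t)=\min w(t,\cdot)$, a Lipschitz function on $[0,\tau]$. On the boundary $\nabla_\mu w=w$. Hence, if $m(t)>0$, every minimum point is interior. At such a point $N=\pm e(\tau)$ and $0\leq\Delta w=-H\inpr N{e(\tau)}$, so
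\begin{equation}
N=-e(\tau),\qquad s=-m(t),\qquad\dot w=-\frac1H\leq-\frac1\Lambda.
\end{equation}
Thus $m'\leq-1/\Lambda$ almost everywhere on $\{m>0\}$. Integrating backwards from $m(\tau)=\delta(\tau)>0$ gives the first inequality. The second is \eqref{Normal} at a minimum point of $w(t,\cdot)$, where $s\leq-\delta(\tau)$. The remaining claims follow from \eqref{Mono} and $|X|\leq1$.
\end{proof}

\section{Radial coordinates and the scalar flow}\label{Scalar}
With $e_0$ from Lemma~\ref{Monotone}, let $D$ be the closed unit disk in $e_0^\perp$. The map
\begin{equation}
f(x,\lambda)=\frac{x+\lambda e_0}{\sqrt{1+\lambda^2}}
\end{equation}
is a diffeomorphism from $D\times\R$ onto the closed unit ball without $\pm e_0$, and it takes $\del D\times\R$ into $\Sp^n$. With $w=\inpr f{e_0}=\lambda/\sqrt{1+\lambda^2}$ we have
\begin{equation}\label{df}
\del_\lambda f=\sqrt{1-w^2}\,(e_0-wf),\qquad x^i\del_if+\lambda\,\del_\lambda f=(1-w^2)f.
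\end{equation}

\begin{prop}\label{ScalarProblem}
For $t$ in some interval $[t_0,T^*)$, $t_0>0$, the $M_t$ are graphs $\{f(x,u(t,x))\colon x\in D\}$ of a smooth function $u$, and $u(t,\cdot)$ is bounded in $C^2(D)$. Moreover
\begin{equation}\label{PDE}
\dot u=-\frac1{a^{ij}u_{,ij}+a}\quad\text{in }D,\qquad x^iu_{,i}=u\quad\text{on }\del D,
\end{equation}
where $a^{ij}$ and $a$ are smooth functions of $(x,u,Du)$, the matrix $(a^{ij})$ is uniformly positive definite, and $-\dot uH$ lies between two positive constants.
\end{prop}

\begin{proof}
By \eqref{Transversal}, $\delta(t)\leq\delta(0)<1$ and $e(t)\to e_0$, there is $c>0$ such that for $t$ close to $T^*$
\begin{equation}
c\leq\inpr{wX-e_0}N\leq|wX-e_0|\leq\sqrt{1-w^2},\qquad w=\inpr X{e_0}.
\end{equation}
So $|\lambda|\leq1/c$ on $M_t$, and $b=-\inpr{\del_\lambda f}N$ satisfies $c^2\leq b\leq1$ by \eqref{df}. Thus the $x$-component $\xi(t,\cdot)\colon\Di\to D$ of $f^{-1}\circ X(t,\cdot)$ is a local diffeomorphism. It maps interior to interior and boundary to boundary, so it is a covering and hence a diffeomorphism. This defines $u$.

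Differentiating $f(x,u(t,x))$ and taking the normal component, we get
\begin{equation}
bu_{,i}=\inpr{\del_if}N,\qquad h_{ij}=bu_{,ij}+r_{ij},\qquad-b\dot u=\frac1H,
\end{equation}
where $b$, $g_{ij}$ and $r_{ij}$ are smooth functions of $(x,u,Du)$. The first equation bounds $Du$, and the second then bounds $D^2u$ by Corollary~\ref{Habove}. The third is the differential equation, with $a^{ij}=b^2g^{ij}$ and $a=bg^{ij}r_{ij}$. By \eqref{df} the position vector is tangent to the graph precisely where $x^iu_{,i}=u$, which gives the boundary condition.
\end{proof}

\section{The curvature estimate}\label{CurvEst}
The next estimate preserves the strict convexity and bounds the speed at the same time.

\begin{prop}\label{Barrier}
Let $\tau<T^*$ and $R=(n+3)/\delta(\tau)$. Then
\begin{equation}
\kappa_i(\tau,\cdot)\geq\kappa_0\exp\left(-R^2(1+\tau)\right),\qquad1\leq i\leq n.
\end{equation}
\end{prop}

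\begin{proof}
Let $p=(n+2)e(\tau)/\delta(\tau)$. By Lemma~\ref{Monotone} we have $\inpr Xp\geq n+2$ and $|X-p|\leq R$ on $[0,\tau]\times\Di$. Define
\begin{equation}
\phi=\kappa_0\exp\left(\tfrac12|X-p|^2-R^2(1+t)\right),\qquad S=h-\phi g.
\end{equation}
It suffices to show that $S>0$ on $[0,\tau]\times\Di$. This holds at $t=0$. Suppose that it fails for the first time at $(t_1,z_1)$. Then $S\geq0$ up to time $t_1$, and $S$ has a unit null vector $\eta$ at $(t_1,z_1)$.

(i) Let $z_1\in\del\Di$. Since $\mu$ is a principal direction, we may assume $\eta=\mu$ or $\eta\perp\mu$. In both cases \eqref{Boundh} gives $(\nabla_\mu h)(\eta,\eta)\geq-nh(\eta,\eta)=-n\phi$. On the other hand $\nabla_\mu\phi=(1-\inpr Xp)\phi\leq-(n+1)\phi$. Hence $(\nabla_\mu S)(\eta,\eta)>0$, and $S$ has a negative eigenvalue at nearby interior points, a contradiction.

(ii) Let $z_1$ be an interior point. For $c\in\R$ extend $\eta$ to a vector field $V$ with $\nabla V=c\,\mathrm{id}$ at $z_1$. The function $S(V,V)$ has a minimum at $z_1$. Using $S(\eta,\cdot)=0$ and the Codazzi equation $\operatorname{div}h=\nabla H$, we find there
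\begin{equation}
0\leq\Delta\big(S(V,V)\big)=(\Delta h)(\eta,\eta)-\Delta\phi+4c\,\nabla_\eta(H-\phi)+2c^2(H-n\phi).
\end{equation}
The choice $c=-\nabla_\eta H/H$ yields
\begin{equation}
(\Delta h)(\eta,\eta)-\frac2H(\nabla_\eta H)^2\geq\Delta\phi+4c\,\nabla_\eta\phi+2nc^2\phi\geq\Delta\phi-\frac2n\frac{|\nabla\phi|^2}\phi.
\end{equation}
We insert this into \eqref{Evh} and drop the positive term containing $\|A\|^2$. Since $\dot g(\eta,\eta)=2\phi/H\leq2/n$, we obtain
\begin{equation}\label{Touch}
0\geq\dot S(\eta,\eta)\geq\frac1{H^2}\left(\Delta\phi-\frac2n\frac{|\nabla\phi|^2}\phi\right)-\dot\phi-\frac2n\phi.
\end{equation}
Now $2/n\leq1$, so by \eqref{Evdist} the right hand side is at least
\begin{equation}
-\phi\,(L\log\phi+1)\geq\phi\left(R^2-\frac{R^2}n-1\right)>0,
\end{equation}
again a contradiction.
\end{proof}

\section{Convergence to a flat disk}\label{Flatdisk}
We need two facts from linear parabolic theory. Write $\Ho^{k+\alpha}$ for the parabolic H\"older space $C^{\frac{k+\alpha}2,k+\alpha}$, $0<\alpha<1$. Let $v$ be a bounded classical solution of
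\begin{equation}\label{Linear}
\dot v=A^{ij}v_{,ij}+B^iv_{,i}+Bv+F\quad\text{in }(t_0,T)\times D,\qquad x^iv_{,i}=v\quad\text{on }\del D,
\end{equation}
with $(A^{ij})$ uniformly positive definite. Then the following hold on $(t_1,T)\times D$ for every $t_1>t_0$, with norms controlled by $\sup|v|$ and the data.
\begin{enumerate}
\item[(L1)] If the coefficients and $F$ are bounded, then $v\in\Ho^\alpha$ for some $\alpha>0$.
\item[(L2)] If the coefficients and $F$ belong to $\Ho^{k+\alpha}$, $k\geq0$, then $v\in\Ho^{k+2+\alpha}$.
\end{enumerate}
These are the Krylov--Safonov and Schauder estimates for the oblique derivative problem, see \cite[Ch.~VII]{Li} and \cite[Ch.~IV]{LSU}.

\begin{prop}\label{Origin}
We have $\delta^*=0$.
\end{prop}

\begin{proof}
Suppose $\delta^*>0$. Since $T^*<\infty$, Proposition~\ref{Barrier} gives $\kappa_i\geq c>0$ on $[0,T^*)\times\Di$. By Proposition~\ref{ScalarProblem}, $v=\dot u$ then lies between two negative constants. We show that the flow continues beyond $T^*$.

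(i) Differentiating \eqref{PDE} in time, and rearranging \eqref{PDE}, we get
\begin{align}
\dot v&=v^2a^{ij}v_{,ij}+B^iv_{,i}+Bv,\label{Eqv}\\
\dot u&=a^{ij}u_{,ij}+\left(v+v^{-1}+a\right),\label{Equ}
\end{align}
where $B^i$ and $B$ are bounded and depend smoothly on $(x,u,Du,D^2u)$. Both are problems of the form \eqref{Linear}. By (L1), $v\in\Ho^\alpha$ near $T^*$. Since $\dot u$ and $D^2u$ are bounded, interpolation gives $u,Du\in\Ho^\alpha$. So (L2) applies to \eqref{Equ} and yields $u\in\Ho^{2+\alpha}$. If $u\in\Ho^{k+2+\alpha}$, then (L2) gives $v\in\Ho^{k+2+\alpha}$ by \eqref{Eqv} and then $u\in\Ho^{k+3+\alpha}$ by \eqref{Equ}. Hence $u$ is smooth up to $t=T^*$.

(ii) We have $X=f(\xi,u(t,\xi))$, where $\xi$ is the flow of the $x$-component of $(df)^{-1}(N/H)$. This vector field on $D$ is tangent to $\del D$ and smooth up to $T^*$. So $X$ extends smoothly to $T^*$ as an immersion satisfying \eqref{BC} and $\kappa_i\geq c$, which is an embedding by Lemma~\ref{Rolling}. By Remark~\ref{Shorttime} we can restart the flow from there, and for a short time it remains a strictly convex graph. The extended function $u$ solves \eqref{PDE} and is of class $\Ho^{2+\alpha}$ across $T^*$, possibly with a smaller $\alpha$. Applying (L2) to its difference quotients in time gives $v\in\Ho^{2+\alpha}$, and the induction in (i) shows that $u$, and with it $X$, is smooth across $T^*$. This contradicts the definition of $T^*$.
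\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The solution is unique by Remark~\ref{Shorttime}, it consists of embeddings by Lemma~\ref{Rolling}, and $T^*\leq\Lambda$ by Lemma~\ref{Monotone}. Let $\tau\to T^*$ in \eqref{Mono}. Together with \eqref{Normal}, which also contains $-s\leq\delta$, this gives
\begin{equation}\label{Final}
|N+e_0|\leq2\sqrt{2\Lambda\delta},\qquad0\leq\inpr X{e_0}=\inpr X{N+e_0}-s\leq2\sqrt{2\Lambda\delta}+\delta.
\end{equation}
By Proposition~\ref{Origin}, $\delta(t)\to0$. So the height tends to zero uniformly, and so does $u$. The $C^2$-bound of Proposition~\ref{ScalarProblem} and interpolation give $u(t,\cdot)\to0$ in $C^{1,\beta}(D)$ for all $\beta<1$. As the limit has $H=0$, no classical solution extends to $T^*$.
\end{proof}

\begin{rem}
The maps $X(t,\cdot)$ converge as well. By \eqref{Final}, $|\dot X|\leq-2\,\del_t\inpr X{e_0}$ near $T^*$, so they have a uniform limit. Since $0\leq\dot g\leq2g$, the $\xi(t,\cdot)$ are uniformly bi-Lipschitz, and the limit is a bi-Lipschitz embedding of $\Di$ onto $D$.
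\end{rem}

\begin{rem}\label{Curves}
For $n=1$ the theorem holds if the total curvature of $M_0$ is at most $\pi$. Indeed, $n\geq2$ was used only in \eqref{Myers} and after \eqref{Touch}. The total curvature decreases, because $\nabla_\mu(1/H)>0$, so \eqref{Myers} is trivial. In Proposition~\ref{Barrier} take instead
\begin{equation}
\phi=\frac{\epsilon\exp(-(R^2+2)t)}{\psi},\qquad\psi=\inpr Xp-\tfrac12|X|^2-1>1,
\end{equation}
with $\epsilon=\kappa_0$. Then $\nabla_\mu\phi<-\phi$, and \eqref{Touch} becomes $L\psi+R^2\psi\leq0$, which contradicts \eqref{Evdist}. The resulting lower bound again depends only on $M_0$ and $\delta(\tau)$.

For larger total curvature, as for a spiral which leaves the disk and returns, the conclusion is false. In that case $s''+s>0$ forces $s$ to be positive on an interval of normal angles longer than $\pi$. At a fixed angle $s$ increases in time, so the curve cannot approach a diameter.
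\end{rem}

\end{document}
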